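\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tw}{\tilde w}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{defi}{Definition}[section]
\newtheorem{pro}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{exa}[defi]{Example}
\newtheorem{exas}[defi]{Examples}
\newtheorem{rem}[defi]{Remark}
\newtheorem{que}[defi]{Question}

\title[Global solutions of first order equations]{Global complex solutions of $P(du)=0$ and of the eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the meromorphic functions on $\CC^n$ whose differential takes its values in a given closed analytic set $Z$, for instance the solutions of an equation $P(du)=0$. The main theorem states that all entire solutions are affine if and only if all meromorphic solutions are rational, and that this happens exactly when $Z$ contains no line. It extends to every dimension the two-variable theorems of Khavinson and Hemmati. We then turn to two problems raised by Cerveau. We decide whether $P(du)=0$ has a rational solution of maximal rank when the dual variety of $\{P=0\}$ is a hypersurface or a curve, which settles the question for $n=3$. Finally we list all meromorphic solutions of the eikonal equation for $n\leq 4$, and all entire solutions for $n\leq 5$.
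\end{abstract}

\maketitle

\section{Introduction}

Throughout, $V=\CC^n$ with $n\geq 2$, and $V^*$ is the dual space. Lines, planes and hyperplanes need not pass through the origin.

\begin{defi} Let $Z\subset V^*$ be a closed analytic set.

1) A solution of $du\in Z$ is a meromorphic function $u$ on $V$ such that $du(x)\in Z$ wherever $u$ is holomorphic. Its rank is the generic rank of its Hessian matrix. It is maximal if its rank is $n-1$.

2) The linear optimization degree, or LO degree, of an irreducible algebraic variety in $V^*$ is the number of critical points of a general linear function on its smooth locus (see \cite{MRWW}).
\end{defi}

\begin{exas}\label{first}
1) If $Z$ contains a line $y_0+\CC d$, then $\la x,y_0\ra+\exp\la x,d\ra$ is a transcendental entire solution.

2) Suppose $Z$ contains a variety of LO degree one, and let $y(x)$ be the critical point of $\la x,\cdot\,\ra$ on it. Then $u(x)=\la x,y(x)\ra$ is rational and $du(x)=y(x)$. So $u$ is a solution, whose rank is the dimension of the variety. A parabola gives $u=x_1^2/x_2$.

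3) For the sphere $Z=\{\sum y_i^2=1\}$ we get the eikonal equation. The sphere has LO degree two, and it contains lines as soon as $n\geq 3$.
\end{exas}

Khavinson \cite{Kh} proved that the entire solutions of the eikonal equation in $\CC^2$ are affine. Hemmati \cite{He} extended this to $P(du)=0$ in two variables, for $P$ without linear factor. See \cite{Li} for further results, and \cite{CHW} for meromorphic solutions of Fermat type equations in $\CC^2$. We show in Theorem \ref{main} that, in every dimension, the first two examples are the only obstructions to such rigidity.

Cerveau \cite{Ce} studied the rational solutions of the eikonal equation in $\CC^3$ by means of foliations by lines. In \cite[\S 7]{Ce} he left open the eikonal equation in higher dimension, and he asked which irreducible polynomials $P$ admit a maximal rational solution. Recently Han and Liu \cite{Ha-Li} found all entire solutions of the eikonal equation in $\CC^3$.

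We answer the question on $P$ in Theorem \ref{maximal} when the dual variety of $\{P=0\}$ has dimension $n-1$ or $1$. Theorem \ref{class} solves the eikonal problem in $\CC^4$, for meromorphic and not only rational functions, and Theorem \ref{entire} gives the entire solutions in $\CC^5$. We do not settle the intermediate dimensions of the dual variety, nor the eikonal equation beyond these dimensions. All proofs rest on the same fact: the fibres of $du$ are affine subspaces, only one of which passes through a general point, and this leaves little room for their foci.

\section{Notations and Examples}

Fix a meromorphic function $u$ on $V$ of rank $k$, with $0<k<n$. Near a general point its Hessian has an invertible principal minor of size $k$. Split $x=(x',x'')\in\CC^k\times\CC^{n-k}$ accordingly. Then $\sigma=\partial u/\partial x'$ and $x''$ are local coordinates, and $\partial u/\partial x''=\psi(\sigma)$ depends only on $\sigma$. The differential of $u-\la x',\sigma\ra$ is $-\la x',d\sigma\ra+\la dx'',\psi(\sigma)\ra$. Hence this function has the form
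$$G(\sigma,x'')=\la x'',\psi(\sigma)\ra-\varphi(\sigma),$$
and $x'=-G_\sigma$. Here $\sigma$ runs through a ball $\Delta\subset\CC^k$, which we replace by smaller balls when convenient. We put
$$y(\sigma)=(\sigma,\psi(\sigma))\in V^*,\qquad Y=y(\Delta),\qquad F(x,\sigma)=\la x,y(\sigma)\ra-\varphi(\sigma).$$

The \emph{leaf} $L_\sigma=\{F_\sigma=0\}$ is an affine subspace of codimension $k$ in $V$. Its direction $K_\sigma$ is the annihilator of $T_{y(\sigma)}Y$. The whole leaves are parametrized by
$$p:\Delta\times\CC^{n-k}\to V,\qquad p(\sigma,x'')=(-G_\sigma,x'').$$
By analytic continuation we have equalities of meromorphic functions on $\Delta\times\CC^{n-k}$:
\begin{equation}\label{cont}
u\circ p=F(p,\sigma),\qquad du\circ p=y(\sigma).
\end{equation}

Let $M=G_{\sigma\sigma}=F_{\sigma\sigma}$. This symmetric matrix is an affine function of $x''$, and we write $B$ for its linear part. The Jacobian of $p$ is $\pm\det M$, which is not identically zero. The critical values of $p$ are the \emph{foci}. In the same way $\pm\det B$ is the Jacobian of
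$$\pi(\sigma,x'')=(-\la x'',\psi_\sigma\ra,x'')\in K_\sigma .$$
We call $Y$ \emph{defective} if $\det B$ vanishes identically, that is, if the spaces $K_\sigma$ do not fill an open subset of $V$.

We shall compute in frames $e_1,\dots,e_k$ of vector fields on $\Delta$. Write $\sum_l\omega_{ij}^le_l$ for the derivative of $e_i$ along $e_j$. Put $M_{ij}=M(e_i,e_j)$ and $B_{ij}=B(e_i,e_j)$. The affine functions $\ell_i=e_i(F)$ on $V$ are equations of $L_\sigma$, and
\begin{equation}\label{frame}
e_j(\ell_i)=\sum_l\omega_{ij}^l\ell_l+M_{ij}.
\end{equation}
The third derivative of $G$ has components
\begin{equation}\label{third}
C_{ijh}=e_h(M_{ij})-\sum_l\omega_{ih}^lM_{lj}-\sum_l\omega_{jh}^lM_{il},
\end{equation}
which are symmetric in $i,j,h$. A \emph{scalar} is a function of $\sigma$ alone, and $\equiv$ means equality up to addition of a scalar.

\vspace{0.3cm}

For the eikonal equation $|\nabla u|^2=1$ we identify $V^*$ with $V$ through the complex quadratic form $|x|^2=\la x,x\ra$. We use coordinates $(w,\tw,z)$, with $z\in\CC^{n-2}$, such that
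$$|x|^2=2w\tw+\sum z_i^2,\qquad |\nabla u|^2=2u_wu_{\tw}+\sum u_{z_i}^2 .$$
Here are the solutions that will appear in the classification.

\begin{exas}\label{three} Let $n=3$.

A) $u=z+g(w)$, with $g$ meromorphic on $\CC$. If $g$ is not affine, $Y$ lies on a line, the leaves are parallel planes and there is no focus.

B) $u=|x|^2/(2w)+w/2$. Here $Y$ lies on a parabola in the plane $u_{\tw}=1$. The leaves are the planes $z=sw$, and the foci fill the line $w=z=0$.
\end{exas}

\begin{exas}\label{four} Let $n=4$.

1) $u=a(w)z_1+b(w)z_2+g(w)$, with $a,b,g$ meromorphic on $\CC$ and $a^2+b^2=1$.

2) $u=v\big(w,\ \tw+z_2^2/(2w),\ z_1\big)$, where $v(w,\tw,z_1)$ is any rational solution in dimension three.

3) $u=|x|^2/(2\ell)+\ell/2+g$, where $\ell\neq0$ and $g$ are homogeneous rational functions of $w$ and $z_1+iz_2$, of degrees $1$ and $0$.
\end{exas}

In case 2) one finds $2u_wu_{\tw}+u_{z_2}^2=2v_wv_{\tw}$. For case 3), put $s=(z_1+iz_2)/w$ and $q=|x|^2/(2w)$. All scalar products of $\nabla s,\nabla w,\nabla q$ vanish, except $\la\nabla w,\nabla q\ra=1$. So for a function $v(s,w,q)$ the eikonal equation reads
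\begin{equation}\label{swq}
2v_wv_q=1 ,
\end{equation}
and 3) is the solution $q/\lambda(s)+\lambda(s)w/2+g(s)$, with $\ell=\lambda(s)w$.

\section{The foci of a solution and the equations without transcendental solutions}

The foci of an algebraic congruence of order one are points of indeterminacy. We need the analytic form of this classical fact. Recall that the indeterminacy set $\Ind(\Psi)$ of a meromorphic map $\Psi:V\dashrightarrow\PP^m$ is analytic of codimension at least two.

\begin{lem}\label{focal}
Let $I$ be a connected complex manifold of dimension $n$, and let $(p,q):I\to V\times\PP^m$ be holomorphic and injective. Suppose that $q=\Psi\circ p$ on a nonempty open set, for a meromorphic map $\Psi$ on $V$. Then the critical values of $p$ lie in $\Ind(\Psi)$.

In particular the foci of $u$ lie in an analytic set of codimension at least two, and an entire function has no focus.
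\end{lem}

\begin{proof}
The complement of $p^{-1}(\Ind\Psi)$ is connected, so $q=\Psi\circ p$ on all of it. There $p$ is injective, hence a local isomorphism. For the last assertion take $\Psi=du$ and use (\ref{cont}).
\end{proof}

\begin{pro}\label{dich} Let $u$ be meromorphic on $V$, of rank $k$ with $0<k<n$.

1) If $Y$ is defective, it contains an open piece of a line.

2) If $Y$ is not defective, then $u$ is rational and not entire, and the Zariski closure of $Y$ has LO degree one.
\end{pro}

\begin{proof}
To prove 1), work near a point where $\pi$ has constant rank $\rho<n$. Its image is a manifold $W$ of dimension $\rho$. Write $\xi=\pi(\sigma,x'')$ and $\chi=\la\xi,y(\sigma)\ra$. Since $\xi\in K_\sigma$, we have $d\chi=\la d\xi,y\ra$. So $\chi$ descends to $W$, and $y$ restricts to $d\chi$ on $T_\xi W$. Hence $y$ maps a fibre of $\pi$, injectively, into an affine subspace of $V^*$ of dimension $n-\rho$. The fibre has the same dimension, so its image is open in that subspace.

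For 2), note first that for general $\sigma$ the polynomial $\det M$ has degree $k>0$ in $x''$. So there are foci, and $u$ is not entire.

Next we follow the leaves to infinity. The map
$$(\sigma,\xi'',\tau)\mapsto(\xi,\tau)\in V\times\CC,\qquad \xi=(-\la\xi'',\psi_\sigma\ra+\tau\varphi_\sigma,\ \xi''),$$
is a local isomorphism at a point where $\tau=0$ and $\det B\neq0$. For $\tau\neq0$ we have $\xi/\tau=p(\sigma,\xi''/\tau)$, and (\ref{cont}) gives
$$\tau\,u(\xi/\tau)=\la\xi,y(\sigma)\ra-\tau\varphi(\sigma).$$
Thus $\tau u(\xi/\tau)$ extends holomorphically to $\Omega\times\{|\tau|<\varepsilon\}$, for some nonempty open set $\Omega\subset V$. Let $\xi\in\Omega$ and $a\in V$. Writing $a+t\xi=(\xi+\tau a)/\tau$ with $\tau=1/t$, we see that $u(a+t\xi)$ has at most a simple pole at $t=\infty$. It is therefore a rational function of $t$. In a basis of $V$ chosen in $\Omega$, the function $u$ is then rational in each variable separately. By the theorem of Weierstrass and Hurwitz \cite[Ch.~IX]{Bo-Ma}, such a function is rational.

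Let $f(\xi)$ be the value of $\tau u(\xi/\tau)$ at $\tau=0$. This is a rational function. On $\Omega$ we have $f(\xi)=\la\xi,y(\sigma)\ra$ with $\xi\in K_\sigma$, so $df(\xi)=y(\sigma)$. The Zariski closure of $Y$ has dimension $k$, since $u$ is rational of rank $k$. Its conormal variety and the closure of the graph of $df$ are irreducible of dimension $n$, and they share an open piece. So they are equal, and the LO degree is one.
\end{proof}

For homogeneous polynomials, the degeneracy of the image of the gradient belongs to the theory of Gordan and Noether (see \cite{CRS}). We can now prove the main theorem.

\begin{theo}\label{main} Let $Z\subset V^*$ be a closed analytic set. The following are equivalent:

1) every entire solution of $du\in Z$ is affine;

2) every meromorphic solution of $du\in Z$ is rational;

3) $Z$ contains no line.

Moreover, every meromorphic solution is affine if and only if $Z$ contains no line and no variety of positive dimension and LO degree one.
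\end{theo}

\begin{proof}
The conditions on $Z$ are necessary by Examples \ref{first}. Suppose that $Z$ contains no line, and let $u$ be a solution which is not affine. As $Z\neq V^*$, its rank satisfies $0<k<n$. A closed analytic set which contains a piece of a line contains the whole line. By Proposition \ref{dich}, $Y$ is therefore not defective, and $u$ is rational and not entire. The closure of the image of $du$ is then a variety of dimension $k$ and LO degree one, contained in $Z$.
\end{proof}

\begin{rem}
A general hypersurface of degree $d$ in $\PP^n$ contains a line if and only if $d\leq 2n-3$. So, for a general polynomial $P$ of degree $d$, the entire solutions of $P(du)=0$ are all affine exactly when $d\geq 2n-2$.
\end{rem}

We end this section with a tool for defective $Y$. In terms of $x$ we have $M=-(u_{x'x'})^{-1}$ and $K_\sigma=\ker\operatorname{Hess}u$, while $B$ is the derivative of $M$ along $K_\sigma$. So these objects are meromorphic on the whole of $V$. The same holds for any direction obtained from $M$ and $B$ by linear algebra. We call such a direction \emph{canonical}.

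\begin{lem}\label{pencil}
Suppose that the direction of $e_1$ is canonical and that the hyperplane $\{\ell_1=0\}$ depends on exactly one parameter. Then these hyperplanes belong to a pencil. The hypothesis holds in the two following cases:

1) $k=1$;

2) $k=2$, $B\neq0$, $B(e_1,\cdot)=0$ and $M_{11}=0$.
\end{lem}

\begin{proof}
Call the hyperplanes $H_s=\{h_s=0\}$. The one containing the leaf through $x$ is a meromorphic function $\Psi$ of $x$. Apply Lemma \ref{focal} to $I=\{(x,s):x\in H_s\}$. It shows that $\{h_s=\partial_sh_s=0\}\subset\Ind(\Psi)$. Unless the $H_s$ are parallel, this is a subspace of codimension two for general $s$, and $\Ind(\Psi)$ contains only countably many such subspaces. One of them lies in uncountably many $H_s$, hence in all.

Case 1) is clear. In case 2), $M_{12}$ is a nonzero scalar and $B_{22}\neq0$. By (\ref{third}), $C_{112}\equiv0$ and $C_{121}\equiv-\omega_{11}^2B_{22}$, so $\omega_{11}^2=0$. By (\ref{frame}) the hyperplane is constant along $e_1$ and moves along $e_2$.
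\end{proof}

\section{Equations with a maximal rational solution}

Let $Z=\{P=0\}$, where $P$ is irreducible of degree at least two. We write the hyperplanes of $V^*$ as $\la\xi,y\ra=c$. The dual variety $Z^\vee$ is the closure of the set of points $[\xi:c]$ given by tangent hyperplanes. Along a family of tangent hyperplanes we have $dc=\la d\xi,y\ra$, so the projection $[\xi:c]\mapsto[\xi]$ is generically finite on $Z^\vee$. Hence an open piece of $Z$ is defective exactly when $Z^\vee$ is not a hypersurface.

\begin{theo}\label{maximal}
1) Suppose that $Z^\vee$ is a hypersurface. There is a maximal rational solution of $P(du)=0$ if and only if the equation of $Z^\vee$ has degree one in $c$.

2) Suppose that $n\geq 3$ and that $Z^\vee$ is a curve. There is a maximal rational solution if and only if one of the following holds:

a) $Z^\vee$ is rational and its vectors $\xi$ do not span $V$;

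b) there are linear forms $h_1,h_2$ on $V$ such that $h_1(\xi)/h_2(\xi)$ maps $Z^\vee$ birationally onto $\PP^1$.
\end{theo}

\begin{proof}
By biduality, the degree in $c$ is the LO degree of $Z$ (see \cite[Theorem 1.2]{Go}). So 1) follows from Proposition \ref{dich} and Examples \ref{first}.

In 2), let $(\xi(s),c(s))$ parametrize $Z^\vee$, and let $U\subset V$ be the span of the $\xi(s)$. By biduality, $Z$ is the closure of the union of the subspaces
$$A_s=\{y:\ \la\xi(s),y\ra=c(s),\ \la\xi'(s),y\ra=c'(s)\}.$$

Let $u$ be a maximal rational solution. The tangent hyperplane to $Z$ at $du(x)$ defines a dominant rational map $V\dashrightarrow Z^\vee$. So $Z^\vee$ is rational. We take for $s$ a birational parameter and regard it as a rational function on $V$. Consider the vector fields $X_i=\xi^{(i)}(s(x))$. They satisfy
$$[X_i,X_l]=(X_is)X_{l+1}-(X_ls)X_{i+1},$$
and $X_0s=0$ because $X_0$ is tangent to the leaves. If all $X_is$ vanish, then $s$ is invariant under $U$. Thus $U\neq V$ and a) holds.

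Otherwise let $j$ be the least index with $r=X_{j+1}s\neq0$. The brackets give $X_jr=-r^2$, and $X_ir=0$ for $i<j$. On the line $x+t\xi^{(j)}(s(x))$, the function $s$ is constant and $1/r=1/r(x)+t$. So $r$ has a pole at
$$\phi(x)=x-\xi^{(j)}(s(x))/r(x),$$
and this point must lie in $\Ind(s)$. Let $\Phi$ be the closure of the image of $\phi$, so that $\dim\Phi\leq n-2$. The point $x$ is determined by $(\phi,s,1/r)$. Hence $\dim\Phi=n-2$, and
$$\Phi\times\CC^2\dashrightarrow V,\qquad(\phi,s,t)\mapsto\phi+t\xi^{(j)}(s)$$
is birational. If $j\geq1$, then $\phi(x+t\xi)=\phi(x)+t\xi$, where $\xi=\xi(s(x))$. As $\phi$ and $s$ are independent, $\Phi$ is then invariant under $U$, and the map above has its image in $\Phi$. This is absurd, so $j=0$.

For a general point $\phi_0\in\Phi$, the vectors $\xi,\xi'$ are then generically independent modulo $T_{\phi_0}\Phi$. So $\xi$ defines a nonconstant map $Z^\vee\dashrightarrow\PP(V/T_{\phi_0}\Phi)=\PP^1$. Suppose that $s_1\neq s_2$ lie in a general fibre. The lift of our birational map to the blowing up of $V$ along $\Phi$ is a local isomorphism at $(\phi_0,s_1,0)$ and at $(\phi_0,s_2,0)$, with the same value. This is impossible, so b) holds.

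Conversely, assume b). Normalize $h_1(\xi)=s$ and $h_2(\xi)=1$. A general point is uniquely $x=\phi+t\xi(s)$ with $\phi\in\Phi=\ker h_1\cap\ker h_2$. Put $u=t\,c(s)+g(\phi)$, where $g$ is a nondegenerate quadratic form. Then $du\in A_s$ and $du|_\Phi=dg$. Since $V=\Phi\oplus\CC\xi\oplus\CC\xi'$, the values of $du$ fill $A_s$, and $u$ is maximal.

Assume a), and let $h\neq0$ be a linear form vanishing on $U$. Choose, rationally in $s$, a point $y_0(s)\in A_s$ and a basis $h,d_1(s),\dots,d_{n-3}(s)$ of the direction of $A_s$. Put
$$u=\la x,y_0(s)\ra+\sum\la x,d_i(s)\ra^2,\qquad s=h(x).$$
Then $du=y_0+2\sum\la x,d_i\ra d_i+\theta h\in A_s$ for some function $\theta$. The functions $s$ and $\la x,d_i\ra$ are independent and constant along $\xi'(s)$. The derivative of $\theta$ along $\xi'(s)$ is $c''-\la\xi'',du\ra$. It is not identically zero, because $Z^\vee$ is not a line. So $u$ is maximal.
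\end{proof}

If $P$ has degree one, maximal solutions obviously exist. For $n\leq3$ the theorem therefore answers Cerveau's question for every $P$.

\section{Meromorphic and entire solutions of the eikonal equation}

From now on $Z$ is the sphere. It is not defective and has LO degree two. By Proposition \ref{dich}, \emph{every meromorphic solution has rank at most $n-2$}. In particular we recover that the meromorphic solutions on $\CC^2$ are affine. Note also that $y(\sigma)\in K_\sigma$, so that $\nabla u$ is tangent to the leaves.

We shall use Kummer's theorem (see \cite{Ran} or \cite[Th\'eor\`eme 1.1]{Ce}). It states that an irreducible two-dimensional family of lines in $\PP^3$, with exactly one line through a general point, consists either of lines meeting a fixed line or of the secants to a twisted cubic.

\begin{pro}\label{tangent}
Let $u$ be a meromorphic solution of the eikonal equation, with $n\leq4$. Then $\nabla u$ is tangent to the hyperplanes of a pencil.
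\end{pro}

\begin{proof}
Rank zero is trivial, and rank one follows from Lemma \ref{pencil}. So let $n=4$ and $k=2$.

\smallskip
\emph{Suppose first that $Y$ is defective.} The sphere contains no plane, so $B\neq0$. A linear space of singular binary quadratic forms has dimension at most one. Hence there is a field $e_1$ with $B(e_1,\cdot)=0$. If $M_{11}=0$, Lemma \ref{pencil} applies.

Otherwise choose $e_2$ with $M_{12}=0$. The foci of $L_\sigma$ form the line
$$\lambda_\sigma=\{\ell_1=\ell_2=M_{22}=0\}.$$
By Lemma \ref{focal}, $p$ has rank at most two on the threefold $\{M_{22}=0\}$. The kernel of $dp$ is spanned by $(e_2,0)$, so this vector is tangent to the threefold. Therefore $e_2(M_{22})$ is proportional to $M_{22}$, and by (\ref{frame}) the line $\lambda_\sigma$ is constant along $e_2$. The identity $C_{221}=C_{122}$ shows that $e_1(B_{22})$ is proportional to $B_{22}$. As $K_\sigma$ is constant along $e_1$, so is the direction of $\lambda_\sigma$.

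This direction is thus spanned by a fixed vector $m\in K_\sigma$, and $\la m,\nabla u\ra$ is a constant $c$. If $c=0$ we are done. If $c\neq0$, the section of the sphere by $\la m,y\ra=c$ contains the defective surface $Y$, so it is not a smooth quadric. This forces $|m|^2=c^2$. We may assume $c=1$, and then
$$u=\la m,x\ra+g,$$
where $g$ is a meromorphic function on $m^\perp=\CC^3$ with $|\nabla g|^2=0$.

Write $\lambda_\sigma=a(\tau)+\CC m$, where $a(\tau)\in m^\perp$ and $\tau$ is a parameter constant along $e_2$. The leaves are the planes $a(\tau)+\CC\nabla g+\CC m$. So they fill an open part of the connected threefold
$$I=\{(x,\tau):\ x\in m^\perp,\ |x-a(\tau)|^2=0,\ x\neq a(\tau)\},$$
and there $\nabla g$ is proportional to $x-a(\tau)$. It follows that $g$ is a nonconstant function of $\tau$ alone on $I$. We apply Lemma \ref{focal} with $\Psi=g$. The critical locus is given by $\la x-a,a'\ra=0$, and for each $\tau$ it contains an isotropic line through $a(\tau)$. The set $\Ind(g)$ contains only countably many lines, so all the $a(\tau)$ lie on one line $\Lambda$. Each leaf then meets the plane $\Lambda+\CC m$ in a line, and lies in a hyperplane through this plane.

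\smallskip
\emph{Suppose now that $Y$ is not defective.} Then $u$ is rational. The leaves form an irreducible algebraic family of planes in $\PP^4$, with one plane through a general point. The set $S$ of points lying on infinitely many of these planes has dimension at most two. Cut by a general hyperplane $H$ and apply Kummer's theorem. If all the lines obtained pass through a point, then all leaves contain a fixed line. If not, the fixed line or the twisted cubic is a component of $S\cap H$. It is then the section of a surface $\Phi\subset S$ of degree one or three. A plane $\Phi$ meets every leaf in a line. In these cases the leaves lie in the hyperplanes of a pencil.

It remains to exclude a nondegenerate cubic surface $\Phi$ meeting the general leaf in a conic. Such a surface is a cone over a twisted cubic or a smooth scroll. Let $W_\sigma$ be the space of affine functions vanishing on $L_\sigma$. It is spanned by the derivatives $F_1,F_2$ of $F$ with respect to any local parameters of the family.

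\emph{The cone.} Identify the affine functions vanishing at the vertex (which may lie at infinity) with the polynomials of degree at most $3$ in a variable $\zeta$. A leaf is spanned by two rulings $s_1,s_2$. With $\alpha_i=\zeta-s_i$, the space $W_\sigma$ has the basis $v_1=\alpha_1\alpha_2^2$, $v_2=\alpha_1^2\alpha_2$. Write $F_1=av_1+bv_2$ and $F_2=cv_1+dv_2$. Modulo $W_\sigma$ we get $F_{12}=-b\alpha_1^2=-c\alpha_2^2$. Hence $b=c=0$ and $F_{12}\in W_\sigma$. So $\partial_1\partial_2y$ is tangent to $Y$, and
$$\la\partial_1y,\partial_2y\ra=-\la y,\partial_1\partial_2y\ra=0 .$$

Thus the form $Q(f,g)=\la\nabla f,\nabla g\ra$ satisfies $Q(v_1,v_2)=0$ for all $s_1,s_2$. Put $Q_{ij}=Q(\alpha_1^i,\alpha_1^j)$ and expand in powers of $s_2-s_1$. This gives
$$Q_{33}=Q_{32}=2Q_{22}+Q_{31}=Q_{21}=0 .$$
Differentiating $Q_{32}$ in $s_1$ gives $3Q_{22}+2Q_{31}=0$, so $Q_{22}=Q_{31}=0$. Further differentiations give $Q_{30}=Q_{20}=Q_{11}=Q_{10}=Q_{00}=0$. So $Q=0$. But the gradients of our affine functions span a subspace of dimension at least three in $V$, which cannot be totally isotropic.

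\emph{The smooth scroll.} There is a basis $m_{11},m_{12},m_{22},b_1,b_2$ of the affine functions on $V$ such that the leaves are $\{m\sigma+b=0\}$, $\sigma\in\CC^2$, where $m$ is the symmetric matrix $(m_{ij})$. So $F_\sigma=h(\sigma)(m\sigma+b)$ for a $2\times2$ matrix $h$. Modulo $W_\sigma$ we have $F_{\sigma\sigma}=hm$, and the $m_{ij}$ remain independent. By symmetry $h$ is a multiple of the identity, and then $F_{12}=F_{21}$ shows that it is constant. Hence
$$y=y_0+y_1(\sigma)+y_2(\sigma),$$
with $y_i$ homogeneous of degree $i$, and the five coefficients of $y_1$ and $y_2$ span $V$. From $|y|^2=1$ we get $|y_2|^2=\la y_1,y_2\ra=0$. The span $E$ of the values of $y_2$ has dimension two or three.

If $\dim E=2$, then $y_2$ has dense image in $E$, so $E$ is totally isotropic. As $y_1$ maps onto $V/E$, some $y(\sigma)$ lies in $E$. This contradicts $|y|^2=1$.

If $\dim E=3$, identify $E$ with $\operatorname{Sym}^2\CC^2$ so that $y_2=\sigma^2$. The quadratic form on $E$ is nonzero and vanishes on squares, so it is a multiple of the discriminant. Thus $V=E\oplus\CC\nu$, with $\nu$ a unit vector orthogonal to $E$. The component of $y_1(\sigma)$ in $E$ is orthogonal to $\sigma^2$, so it is the product of $\sigma$ by a fixed vector. After a translation of $\sigma$ we have $y=\sigma^2+q+\mu(\sigma)\nu$, with $q\in E$ and $\mu$ affine and nonconstant. Then
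$$2\la q,\sigma^2\ra+|q|^2+\mu^2=1 .$$
This forces $\mu(0)=0$ and $|q|^2=1$. So the binary form $\la q,\sigma^2\ra$ is nondegenerate, and yet it equals $-\mu^2/2$. This contradiction ends the proof.
\end{proof}

\begin{theo}\label{class} (Classification Theorem) Up to an affine complex isometry of $V$ and an additive constant:

1) the meromorphic solutions of the eikonal equation in $\CC^3$ are those of Examples \ref{three};

2) the meromorphic solutions of the eikonal equation in $\CC^4$ are those of Examples \ref{four}.
\end{theo}

\begin{proof}
We go through the possible pencils in Proposition \ref{tangent}. The argument for $n=4$ uses the result for $n=3$.

Suppose that the hyperplanes are parallel, so that $\partial_eu=0$ for a vector $e\neq0$. If $e$ is isotropic, we may assume $u_{\tw}=0$. For general $w$, the function $u$ is then a solution in the variables $z$, hence affine in $z$. This gives A) or 1). If $e$ is not isotropic, $u$ comes from a solution in dimension $n-1$. For $n=3$ it is affine. For $n=4$, type A) is a case of 1), and type B) is case 2) with $v=\tw+w/2$.

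Otherwise, after a translation, the pencil is spanned by linear forms $\la a,x\ra$ and $\la b,x\ra$. Then $u$ is invariant under the infinitesimal rotation $\la b,x\ra a-\la a,x\ra b$. We distinguish three cases, according to the rank of the quadratic form on $\CC a+\CC b$.

\emph{Rank two.} In orthonormal coordinates, $u$ is invariant under the rotations of the plane $(x_{n-1},x_n)$. It is determined by its restriction $v$ to $x_n=0$, which is a solution, even in $x_{n-1}$. If $v$ is affine, so is $u$. This settles $n=3$.

Let $n=4$. If $v$ is of type A) and not affine, its gradient describes a line of the sphere which is stable under the reflection. The direction of this line is isotropic, so it is parallel to the mirror, and the line lies in the mirror. But a circle contains no line. If $v$ is of type B), then $v=|x-x_0|^2/(2w)+w/2$ up to a constant, with $w=\la e,x-x_0\ra$ and $e$ isotropic. The reflection preserves the plane $\la e,y\ra=1$ spanned by the gradient, and the line of indeterminacy $x_0+\CC e$. So it fixes $e$ and $x_0$. The same formula then gives $u$ in four variables, and $u$ is of type 3).

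\emph{Rank one.} We may take $w$ and $z_{n-2}$ as the two forms. The rotation is $w\partial_{z_{n-2}}-z_{n-2}\partial_{\tw}$. The restriction $v$ of $u$ to $z_{n-2}=0$ is a solution, and $u$ is obtained from it by replacing $\tw$ with $\tw+z_{n-2}^2/(2w)$. For $n=3$, the function $v$ is affine, and rescaling $w$ and $\tw$ gives B).

For $n=4$ we get 2) if $v$ is rational. If not, $v=\la\nu,x\ra+g(\la e,x\ra)$, with $g$ transcendental, $e$ isotropic and $\la\nu,e\ra=0$. If $\la e,x\ra$ involved $\tw$, the argument of $g$ in $u$ would have a pole along $w=0$, and $u$ would not be meromorphic. So $\la e,x\ra$ is a multiple of $w$. Then $u_{\tw}=0$, and $u$ is of type 1).

\emph{Rank zero.} Here $n=4$, and we may take $w$ and $z_1+iz_2$ as the two forms. Then $u=v(s,w,q)$, and (\ref{swq}) holds. For fixed $s$, the functions $w,q$ are linear coordinates on the plane $\{z_1+iz_2=sw,\ z_1-iz_2=0\}$. So for general $s$ the function $v(s,\cdot,\cdot)$ is a meromorphic solution on $\CC^2$, hence affine:
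$$u=q/\lambda(s)+\lambda(s)w/2+g(s).$$
Since $u_{\tw}=1/\lambda(s)$ is meromorphic on $V$ and $s$ has a pole along $w=0$, the function $\lambda$ is rational. The same then holds for $g$, and $u$ is of type 3).
\end{proof}

\begin{rem}
The solution B) is missing from the list of rational solutions in $\CC^3$ given in \cite[Th\'eor\`eme 1.2]{Ce} (we refer to the arXiv version).
\end{rem}

For entire solutions we can go one dimension further. The next statement does not involve the eikonal equation. In rank one it is a form of Abe's cylinder theorem \cite{Abe}, see also \cite[Lemma 2.3]{Ha-Li}. For polynomials, compare \cite{dB-vdE} and \cite{dB2}.

\begin{pro}\label{cylinder}
Let $u$ be an entire function of rank $k$, with $0<k<n$ and $k\leq3$. Then some nonzero linear form is constant on each leaf.
\end{pro}

\begin{proof}
By Lemma \ref{focal}, $p$ is everywhere a local isomorphism. It is enough to show that the leaves lie in the hyperplanes of a pencil. This is clear if they are parallel. Otherwise $L_\sigma\subset\{h_1=s(\sigma)h_2\}$, so that $(h_1/h_2)\circ p$ is holomorphic. Then $h_2$ has no zero on $L_\sigma$, and it is constant there.

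If $B=0$, the leaves are parallel and there is nothing to prove. So let $B\neq0$. The polynomial $\det M$ in $x''$ has no zero, so it is constant. With $A=M(\sigma,0)$, the operators $A^{-1}B(x'')$ therefore form a linear space of nilpotent operators, self-adjoint for $A$. This excludes $k=1$. For $k=2$ it puts us in case 2) of Lemma \ref{pencil}.

Let $k=3$. We claim that there is a canonical $A$-isotropic direction $e_1$ such that all these operators kill $e_1$ and map $e_1^\perp$ into $\CC e_1$. If they all have square zero, they have rank at most one and are proportional, and we let $e_1$ span their image. If one of them, $N$, has $N^2\neq0$, then $Nv=A(v,e_1)e_2+A(v,e_2)e_1$, where $e_1$ spans $\ker N$ and $e_1,e_2$ span $e_1^\perp$. Any other $N'$ satisfies $\tr(N^2N')=\tr(NN')=0$, that is, $A(N'e_1,e_1)=A(N'e_1,e_2)=0$. So $N'$ preserves the flag $\CC e_1\subset e_1^\perp$, and the claim follows by nilpotency.

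In a frame adapted to this flag we have
$$M_{11}=M_{12}=0,\qquad M_{13}=\alpha,\qquad M_{22}=\beta,$$
where $\alpha,\beta$ are nonzero scalars. Formula (\ref{third}) gives
\begin{align*}
C_{11h}&=-2\omega_{1h}^3\alpha, &
C_{12h}&=-\omega_{1h}^2\beta-\omega_{1h}^3M_{23}-\omega_{2h}^3\alpha,\\
C_{22h}&\equiv-2\omega_{2h}^3B_{23}, &
C_{13h}&\equiv-\omega_{1h}^2B_{23}-\omega_{1h}^3B_{33}.
\end{align*}

Suppose $B_{23}\neq0$. From $C_{112}\equiv C_{121}$ we get $\omega_{11}^3=0$, and from $C_{113}\equiv C_{131}$ we get $\omega_{11}^2=0$. Now $C_{112}=C_{121}$ reads $2\omega_{12}^3=\omega_{21}^3$, while $C_{122}\equiv C_{221}$ reads $\omega_{12}^3=2\omega_{21}^3$. So both vanish. Finally $C_{123}\equiv C_{132}$ gives $\omega_{12}^2=\omega_{13}^3$.

Suppose $B_{23}=0$. Then $B_{33}\neq0$ and $C_{23h}\equiv-\omega_{2h}^3B_{33}$. Since $C_{113},C_{123},C_{223}$ are scalars, we get $\omega_{ij}^3=0$ for $i,j\leq2$. Then $C_{112}=C_{121}$ gives $\omega_{11}^2=0$.

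In both cases
$$\omega_{11}^2=\omega_{11}^3=\omega_{12}^3=\omega_{21}^3=0 .$$
So the integral curves of $e_1$ are straight lines, and by (\ref{frame}) the subspace $R=\{\ell_1=\ell_2=0\}$ is constant along them. As $M_{11}=0$, we have $F(x,\sigma+te_1(\sigma))=F(x,\sigma)+t\ell_1$. Differentiating along $e_3$ shows that
$$\ell_3+t\,(\omega_{13}^3\ell_3+\alpha)=0$$
on the leaf $L_{\sigma+te_1}\subset R$. These leaves fill an open subset of $R$. On it $\partial u/\partial x'=\sigma+te_1$, so $t$ extends to an entire function on $R$, and the identity holds on all of $R$. If $\omega_{13}^3\neq0$, it fails where $\ell_3=-\alpha/\omega_{13}^3$. Hence $\omega_{13}^3=0$.

If $\omega_{12}^2=0$, the hyperplane $\{\ell_1=0\}$ is constant along $e_1,e_2$ and moves along $e_3$, and Lemma \ref{pencil} concludes. If $\omega_{12}^2\neq0$, then $B_{23}=0$. Let $T$ be the plane spanned by the linear parts $d_1,d_2$ of $\ell_1,\ell_2$. By (\ref{frame}) it is constant along $e_1$ and $e_2$, it contains all first derivatives of $d_1$, and it is spanned by $d_1$ and $e_2(d_1)$. Since $e_3e_2(d_1)=e_2e_3(d_1)+[e_3,e_2](d_1)\in T$, the plane $T$ is constant. Its elements are constant on each leaf.
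\end{proof}

\begin{theo}\label{entire}
Let $3\leq n\leq5$. Up to an isometry, the entire solutions of the eikonal equation in $\CC^n$ are the entire functions $u(w,z)$, independent of $\tw$, which solve the eikonal equation in $z\in\CC^{n-2}$ for each $w$. Thus:

1) for $n=4$ they are the solutions 1) of Examples \ref{four} with $a,b,g$ entire;

2) for $n=5$ they are the entire one-parameter families of solutions on $\CC^3$, each of which is of type A), up to an isometry depending on the parameter.
\end{theo}

\begin{proof}
The affine case is clear. Otherwise the rank is at most $n-2\leq3$, and Proposition \ref{cylinder} gives a vector $e\neq0$ orthogonal to all the $K_\sigma$. So $e$ is everywhere tangent to $Y$, and $|y+te|^2=1$ for $y\in Y$ and all $t$. Hence $e$ is isotropic and $\partial_eu=0$. We may take $e=\partial_{\tw}$, and the equation becomes $\sum u_{z_i}^2=1$. The rest follows from the case of $\CC^2$ and Theorem \ref{class}.
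\end{proof}

Some bound on $n$ is needed in this theorem. The following example uses a quasi-translation of the kind found by de Bondt \cite{dB1}.

\begin{exa}
Write the points of $\CC^9$ as $(t,X,X')$, where $X,X'$ are $2\times2$ matrices, with the quadratic form $t^2+2\tr(X'X)$. Put
$$H(X)=\begin{pmatrix}\delta&-1\\ \delta^2&-\delta\end{pmatrix}X,\qquad\delta=\det X,\qquad u=t+\tr(X'H(X)).$$
The displayed matrix has square zero, so $H(X+sH(X))=H(X)$. Hence $dH_X(H(X))=0$, and $u$ is a polynomial solution. The values of $H$ span all matrices. Moreover $H(X)$ determines $\det X$ for general $X$, so $H$ is invariant under no nonzero translation. Therefore $\partial_eu\neq0$ for every vector $e\neq0$.
\end{exa}

\begin{que}
For $n=6,7,8$, is every entire solution of the eikonal equation independent of some isotropic direction?
\end{que}

\end{document}
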